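\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\def\IC{\mathbb C}
\def\IR{\mathbb R}
\def\IZ{\mathbb Z}
\def\g{\gamma}
\def\bdy{\partial}

\begin{document}

\title[Lefschetz fibrations, one crossing at a time]
{Lefschetz fibrations on compact Stein surfaces, one crossing at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every compact Stein surface carries infinitely
many nonequivalent positive allowable Lefschetz fibrations over $D^2$, and
that the total space of any such fibration is Stein. The fibration is
obtained from a Legendrian front by repeating a single handle slide.
\end{abstract}

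\maketitle
\setcounter{section}{-1}

\section{Introduction}

Loi and Piergallini \cite{lp} identified compact Stein surfaces with
positive allowable Lefschetz fibrations by means of branched covers. Akbulut
and Ozbagci \cite{ao} gave a constructive proof, which places the attaching
link of the 2-handles on the fiber surface of a torus knot. Later
constructions fit the fiber to the link. Akbulut and Arikan \cite{aa}
subdivide the front into rectangles and plumb a Hopf band for each (see also
Avdek \cite{av}). Tanaka \cite{ta} converts the front to a grid diagram,
adjusts it by grid moves, and lifts its columns over Hopf bands. Giroux and
Pardon \cite{gp} have an analytic proof in all dimensions.

We reprove the theorem of \cite{ao} using one move. A canceling 2-handle is
threaded \emph{between} the two strands of a crossing, and the upper strand
is slid over it. The crossing disappears and the blackboard framing is
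preserved. The move requires two of the four corners of the crossing to be
reachable from the boundary of the fiber, and for a front this is automatic
if one works from left to right. Thus no grid position, subdivision,
plumbing of surfaces in $S^3$ or correction of framings is needed, and the
induction is the same with or without 1-handles.

The closest earlier arguments are those of Harer and Tanaka. Harer \cite{ha}
(see \cite{ef}) also projects the link to a fiber and removes double points
with canceling pairs, but he obtains singularities of both signs. Tanaka
also advances the boundary of the fiber from left to right. For the converse
we give a short form of a standard argument, which uses no convex surface
theory. The ideas we borrow are listed in Remark~\ref{credit}.

\section{Preliminaries}

Surfaces and 4-manifolds are connected and oriented, and diffeomorphisms
preserve orientation. The letter $F$ denotes a compact surface with nonempty
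boundary.

\subsection{Diagrams on a surface}

Identify an open arc of $\bdy D^2$ with $\IR$, so that
$F\times\IR\subset\bdy(F\times D^2)$ has the product orientation. We call
the second coordinate the \emph{height}. A link in $F\times\IR$ is described
by a \emph{diagram} $\Lambda$ in the interior of $F$, the higher strand
passing over at each crossing. Pushing the diagram sideways in $F$ defines
the \emph{blackboard framing}. The components of $F\setminus\Lambda$ are the
\emph{regions} of $\Lambda$.

\subsection{Positive Lefschetz fibrations}

A \emph{stack} $\Gamma$ is a finite collection of simple closed curves of
$F$, placed at distinct constant heights. Put the link of $\Lambda$ below
the stack $\Gamma$, and attach a 2-handle to $F\times D^2$ along every
component of each, with framing one less than the blackboard framing. Denote
the result by
$$X(F,\Lambda,\Gamma).$$
Crossings and regions will always refer to $\Lambda$ alone.

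By Kas \cite{k} (see \cite[\S 8.2]{gs}), a 4-manifold has a positive
Lefschetz fibration over $D^2$ with fiber $F$ and vanishing cycles $\Gamma$
if and only if it is diffeomorphic to $X(F,\emptyset,\Gamma)$. Two
fibrations are \emph{equivalent} if they correspond under diffeomorphisms of
the total spaces and of the bases. In that case their fibers are
diffeomorphic.

\begin{Def}
A stack is \emph{allowable} if each of its curves is nonzero in
$H_1(F;\IZ)$. The corresponding fibration is then called a PALF.
\end{Def}

One sometimes demands that the curves be nonseparating. The two conditions
agree when $\bdy F$ is connected, so by Lemma~\ref{genus} below our results
hold with either convention.

\subsection{Stabilization}\label{stab}

Let $a\subset F$ be a properly embedded arc. Attach a band to $F$ at the
ends of $a$ to get an oriented surface $F'$, and let $c$ be the union of $a$
and the core of the band. The band adds a 1-handle to $X(F,\Lambda,\Gamma)$.
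Now add a 2-handle along $c$ with framing one less than the blackboard
framing, at \emph{any} height where $c$ misses the other attaching circles.
Since $c$ runs once over the 1-handle, the two new handles cancel and the
4-manifold is unchanged. We call this \emph{stabilizing along $a$}.

Note that $H_1(F)\to H_1(F')$ is injective, and that a closed curve which
runs exactly once over the band is nonzero in $H_1(F')$.

\begin{Lem}\label{genus}
If $M$ has a PALF, then for every sufficiently large $g$ it has a PALF whose
fiber has genus $g$ and connected boundary.
\end{Lem}

\begin{proof}
Stabilization takes a PALF on $M$ to a PALF on $M$. A band joining two
boundary circles merges them and raises the genus by one. A band with both
ends on one circle splits it and preserves the genus. Use bands of the first
kind until the boundary is connected, and then alternate the two kinds.
\end{proof}

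\subsection{Fronts}\label{fronts}

We follow \cite[\S 1]{g}. A \emph{front} is a finite union of curves in the
$yz$-plane with no vertical tangents, whose only singularities are cusps and
transverse double points. Taking $x=-dz/dy$ as the height lifts it to a
Legendrian link or tangle for the contact form $dz+x\,dy$. At a crossing the
strand of smaller slope is therefore on top. The \emph{contact framing} is
given by $\bdy/\bdy z$. For a closed front it is the blackboard framing of
the diagram with rounded cusps, with one negative twist added for each left
cusp.

\section{Removing crossings}

Turn a crossing of a diagram so that the upper strand runs from northwest to
southeast and the lower strand from southwest to northeast. We call its
north and south corners the \emph{polar corners}. This pair of corners
depends only on the crossing and the orientation of $F$.

\begin{Def}
A diagram $\Lambda$ on $F$ is \emph{accessible} if
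\begin{itemize}
\item[(1)] its crossings can be numbered $q_1,\dots,q_k$ so that each polar
corner of $q_i$ lies in a region which either meets $\bdy F$ or has a corner
at some $q_j$ with $j<i$, and
\item[(2)] each of its components either is nonzero in $H_1(F)$ or contains
the upper strand of some crossing.
\end{itemize}
\end{Def}

\begin{Prop}\label{remove}
If $\Lambda$ is accessible and $\Gamma$ is allowable, then
$X(F,\Lambda,\Gamma)$ has a PALF.
\end{Prop}

\begin{proof}
We use induction on $k$. If $k=0$, the components of $\Lambda$ are disjoint
simple closed curves, homologically nontrivial by (2). Moved to distinct
constant heights, they form an allowable stack together with $\Gamma$.

Let $k>0$. By (1), both polar corners of $q_1$ can be joined to $\bdy F$ by
arcs in the complement of $\Lambda$. We may take these arcs disjoint: if the
second is about to hit the first, let it run alongside the first to
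$\bdy F$. Together they form a properly embedded arc $a$ which passes
through $q_1$ from south to north and meets $\Lambda$ nowhere else.

Form $F'$ and $c$ as in \S\ref{stab}. Let $A\subset F'$ be the annulus made
of the new band and a thin closed neighborhood of $a$. Choose oriented
coordinates $(s,t)\in[-1,1]\times\IR/\IZ$ on $A$ in which $c=\{s=0\}$, the
band is $\{1/3\le t\le 2/3\}$, and $\Lambda\cap A$ consists of the upper and
lower strands
$$\ell=\{t=-s/4\},\qquad m=\{t=s/4\}$$
of $q_1$. The arc
$$\ell'=\{t=s/4+1/2\}$$
has the same endpoints as $\ell$ and is disjoint from $m$
(Figure~\ref{move}). Replacing $\ell$ by $\ell'$ gives a diagram $\Lambda'$
on $F'$ whose crossings are $q_2,\dots,q_k$. Let $\Gamma'$ be the allowable
stack obtained by adding $c$ at the bottom of $\Gamma$. The following two
claims complete the induction.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=1.6cm,y=3.8cm]
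\foreach \d in {0,3.6}{
  \fill[gray!20] (\d-1,0.333) rectangle (\d+1,0.5);
  \fill[gray!20] (\d-1,-0.5) rectangle (\d+1,-0.333);
  \draw[gray] (\d-1,-0.5) rectangle (\d+1,0.5);
  \foreach \e in {-1,1}{
    \draw[line width=2pt] (\d+\e,0.333)--(\d+\e,0.5);
    \draw[line width=2pt] (\d+\e,-0.333)--(\d+\e,-0.5);
  }
  \draw[thick] (\d-1,-0.25)--(\d+1,0.25);
  \draw[dashed] (\d,-0.5)--(\d,0.5);
  \node[left] at (\d-1,-0.25) {$m$};
  \node[right] at (\d,0.24) {$c$};
}
\draw[white,line width=6pt] (-0.3,0.075)--(0.3,-0.075);
\draw[thick] (-1,0.25)--(1,-0.25);
\node[left] at (-1,0.25) {$\ell$};
\draw[->] (1.45,0)--(2.05,0);
\draw[thick] (2.6,0.25)--(3.6,0.5);
\draw[thick] (3.6,-0.5)--(4.6,-0.25);
\node[left] at (2.6,0.25) {$\ell'$};
\end{tikzpicture}
\caption{The move in the annulus $A$ (top and bottom are identified). The
band is shaded, and its heavy sides lie in $\bdy F'$.}\label{move}
\end{center}
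\end{figure}

\medskip
\noindent\emph{Claim 1: $X(F,\Lambda,\Gamma)\cong X(F',\Lambda',\Gamma')$.}
\smallskip

Arrange that $\ell$ is at height $1$ and $m$ at height $-2$, and stabilize
along $a$ with $c$ at height $0$. Then $N=A\times[-1,1]$ is a tubular
neighborhood of $c$ which meets the other attaching circles only in
$\ell\times\{1\}\subset\bdy N$. Consider the simple closed curve
$$J=(\ell\times\{1\})\cup(\bdy\ell\times[-1,1])\cup(\ell'\times\{-1\})
\subset\bdy N.$$
Orient $c$ and its blackboard longitude $\lambda$ by increasing $t$. The
positive meridian $\mu$ then crosses the top of $N$ in the direction of
increasing $s$. Traversed in this direction, $J$ goes once around the
meridian, while $t$ drops by $1/2$ along $\ell$ and by another $1/2$ on the
way back along $\ell'$. So $[J]=\mu-\lambda$. Up to orientation, $J$ is thus
the framing curve $\lambda-\mu$ of the new 2-handle, and it bounds a
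parallel copy of the core of that handle.

Slide $\ell\times\{1\}$ across this disk to the rest of $J$. This turns
$\Lambda$ into $\Lambda'$. A small translate of $J$ in the $t$-direction is
disjoint from $J$ and bounds a parallel disk, so the slide carries the
$t$-pushoff of $\ell$ to the $t$-pushoff of $\ell'$. That is, it carries
blackboard framing to blackboard framing. The link now passes only under
$c$, so we can raise $c$ to a height between the link and $\Gamma$.

\medskip
\noindent\emph{Claim 2: $\Lambda'$ is accessible.}
\smallskip

The parallel arcs $m$ and $\ell'$ cut $A$ into two strips. One contains the
point $(1,1/2)$, the other contains $(-1,1/2)$, and both points are on
$\bdy F'$. Hence every region of $\Lambda'$ which meets $A$ meets $\bdy F'$.
A region of $\Lambda'$ which misses $A$ is an unchanged region of $\Lambda$,
with no corner at $q_1$. So (1) holds for $q_2,\dots,q_k$.

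The component containing $\ell'$ runs exactly once over the new band, so it
is nonzero in $H_1(F')$. The other components are unchanged and keep all
their overcrossings. So (2) holds as well.
\end{proof}

Let $\Phi$ be a closed front. Round its right cusps, and replace each left
cusp $\prec$ by a small curl $\propto$ whose upper strand runs from
northwest to southeast. Call the resulting diagram $\Lambda_\Phi$. The curls
are negative, so by \S\ref{fronts} the blackboard framing of $\Lambda_\Phi$
is the contact framing of $\Phi$.

\begin{Lem}\label{sweep}
If $\Phi$ lies in the interior of a compact surface $F\subset\IR^2$, then
$\Lambda_\Phi$ is accessible on $F$.
\end{Lem}

\begin{proof}
Every component has a left cusp, hence a curl. This gives (2).

The crossings of $\Lambda_\Phi$ correspond to the crossings and left cusps
of $\Phi$. Number these $q_1,\dots,q_k$ from left to right, breaking ties
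arbitrarily. The insides of the curls contain no polar corners, and the
other regions of $\Lambda_\Phi$ correspond to the regions of $\Phi$. A polar
corner of $q_i$ lies above or below a crossing of $\Phi$, or on the outside
of a left cusp. In each case its region $R\subset F\setminus\Phi$ contains
points strictly to the left of $q_i$.

Suppose that $R$ does not meet $\bdy F$. Then a leftmost point $p$ of its
closure lies on $\Phi$. As $\Phi$ has no vertical tangents, near $p$ the
region $R$ can only be the east corner of a crossing or the inside of a left
cusp. So $p=q_j$ for some $j<i$, and the corresponding region of
$\Lambda_\Phi$ has a corner at $q_j$. This gives (1).
\end{proof}

\section{Main theorem}

A Legendrian link diagram in \emph{standard form} \cite[Definition 2.1]{g}
is the front of a tangle in a rectangular box. Its endpoints are aligned
horizontally in pairs, and lie in $n\ge0$ pairs of opposite segments on the
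vertical sides of the box. Each pair of segments marks the feet of a
1-handle attached to $D^4$, through which the strands continue in parallel.
The contact framing is again given by $\bdy/\bdy z$. As in \cite{ao}, we
start from the handle description of Stein surfaces.

\begin{Thm}[Eliashberg \cite{e}, Gompf {\cite[\S\S 1--2]{g}}; see also
\cite{ce}]\label{eg}
\leavevmode
\begin{itemize}
\item[(a)] Every compact Stein surface is diffeomorphic to $D^4$ with
1-handles, and with 2-handles attached along a Legendrian link in standard
form with framing one less than the contact framing.
\item[(b)] If 2-handles are attached to a compact Stein surface along a
Legendrian link in its boundary, with framing one less than the contact
framing, then the result has a Stein structure.
\end{itemize}
\end{Thm}

\begin{Thm}[\cite{lp}, \cite{ao}]\label{main}
Every compact Stein surface with boundary carries infinitely many pairwise
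nonequivalent PALFs. Conversely, the total space of any PALF has a Stein
structure.
\end{Thm}

\begin{proof}
Present the Stein surface $M$ as in Theorem~\ref{eg}(a). We may assume that
the strands ending in each segment are horizontal there and close together.
Join each pair of segments by a front arc which leaves the box to the right,
turns at a right cusp, passes above the box, turns at a left cusp, and
enters the box from the left. Choose these $n$ arcs embedded, disjoint and
nested. Let $F\subset\IR^2$ be the union of the box and a thin band around
each arc. Then $F\times D^2$ is $D^4$ with the $n$ given 1-handles. Close up
the tangle by small vertical translates of the arcs, one for each strand, to
get a closed front $\Phi$ in $F$.

The lift of $\Phi$ agrees with the given framed link over the box. In each
1-handle, both links consist of parallel strands lying on a ribbon along the
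core of the band, and both are framed by their ribbons. (For $\Phi$, the
ribbon is swept out by the $z$-translates of one Legendrian arc.) The two
ribbons have the same ends, so they differ by some number of full twists. A
full twist is undone by the diffeomorphism of the handle $[0,1]\times D^3$
which rotates $D^3$ through one full turn along $[0,1]$ and is the identity
near both feet. Therefore
$$M\cong X(F,\Lambda_\Phi,\emptyset).$$
By Lemma~\ref{sweep} and Proposition~\ref{remove}, $M$ has a PALF. By
Lemma~\ref{genus} it has PALFs of every large genus, and these are pairwise
nonequivalent.

\medskip

For the converse, take a PALF with fiber $F$ whose 2-handles are attached
along the curves $\g_i\times\{\theta_i\}\subset F\times\bdy D^2$, with the
$\theta_i$ distinct. By Lemma~\ref{genus} we may assume that $\bdy F$ is
connected, so that each $\g_i$ is nonseparating. We make all these curves
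Legendrian at once.

Let $g$ be the genus of $F$. The smooth affine curve
$S=\{v^2=u^{2g+1}+1\}\subset\IC^2$ has genus $g$ and one end. So we can
identify $F$ with $\{\phi\le C\}\subset S$, where $\phi=|u|^2+|v|^2$ and $C$
is large. The compact Stein surface
$$W=\{(p,w)\in S\times\IC:\ \phi(p)+|w|^2\le C\}$$
is $F\times D^2$ with its corner rounded, and the coordinates $p$ and
$\theta=\arg w$ identify $\bdy W\setminus\{w=0\}$ with
$\operatorname{int}F\times S^1$. The contact structure $\xi$ of $\bdy W$ is
the kernel of $\beta+\sigma$, where $\beta$ is the restriction to $S$ of the
form $\sum(x_j\,dy_j-y_j\,dx_j)$ on $\IC^2$ and $\sigma=|w|^2d\theta$.

Put $\alpha_K=\beta+K\sigma$ for $K\ge1$. Both $\beta\wedge d\beta$ and
$\sigma\wedge d\sigma$ vanish, being pulled back from surfaces. Hence
$\alpha_K\wedge d\alpha_K=K\alpha_1\wedge d\alpha_1$, and every $\alpha_K$
is a contact form on $\bdy W$. Where $w\neq0$ we have
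$$\alpha_K/|w|^2=K\,d\theta+\beta_0,\qquad \beta_0=\beta/(C-\phi),$$
and the contact condition reads $d\theta\wedge d\beta_0>0$.

Since $\g_i$ is nonseparating, some closed curve crosses it exactly once. A
multiple $\eta_i$ of a Poincar\'e dual form of that curve is closed, has
compact support in $\operatorname{int}F$, and has the same integral over
$\g_i$ as $\beta_0$. After adding the differential of a function supported
near $\g_i$, we have $\eta_i=\beta_0$ on $T\g_i$. Choose functions $\rho_i$
on $S^1$ with $\rho_i(\theta_j)=\delta_{ij}$, and for $0\le\tau\le1$ set
$$\beta_\tau=\beta_0-\tau\sum_i\rho_i(\theta)\eta_i,\qquad
\alpha_{K,\tau}=K\,d\theta+\beta_\tau .$$
Because the $\eta_i$ are closed,
$$\alpha_{K,\tau}\wedge d\alpha_{K,\tau}
=K\,d\theta\wedge d\beta_0
-\tau\,\beta_\tau\wedge d\theta\wedge\sum_i\rho_i'(\theta)\eta_i .$$
The last term has compact support and does not depend on $K$. Fix $K$ so
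large that $\alpha_{K,\tau}$ is a contact form for all $\tau$. Its kernel
equals $\ker\alpha_K$ near $\{w=0\}$, so it extends over $\bdy W$. Thus
$\xi$ is joined to $\xi'=\ker\alpha_{K,1}$ by a path of contact structures.

Each curve $\g_i\times\{\theta_i\}$ is Legendrian for $\xi'$. Its contact
framing is its blackboard framing, since $\bdy/\bdy\theta$ is transverse
both to $\xi'$ and to the fibers. By Gray's theorem \cite{gr}, a path of
contact structures on a closed manifold is induced by an isotopy. This
isotopy takes the attaching link to a Legendrian link for $\xi$, and the
blackboard framing to the contact framing. Theorem~\ref{eg}(b) finishes the
proof.
\end{proof}

\begin{Rem}\label{credit}
The slide in Claim 1 is an instance of Lickorish's relation between surgery
and Dehn twists \cite{li}. The diagram $\Lambda_\Phi$ is Ng's resolution of
a front \cite{ng}, with left and right exchanged. An ordering of its
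crossings like that of Lemma~\ref{sweep} appears in the flooding algorithm
of \cite{flood}, where it serves to assign heights to Reeb chords. Twisting
the strands in a 1-handle to close up the front comes from \cite{ao}, and
stabilization is used to get infinitely many fibrations in \cite{aa}. No
novelty is claimed for the converse. The large constant $K$ is the device of
Thurston and Winkelnkemper \cite{tw}, and vanishing cycles are viewed as a
Legendrian link in $\bdy(F\times D^2)$ in \cite[\S 8]{bee} and
\cite[\S 6]{gp}. The contribution of this note is Proposition~\ref{remove}
and its application to fronts.
\end{Rem}

\begin{Rem}
As in \cite{ao}, Theorem~\ref{main} concerns the oriented smooth manifold
underlying a Stein surface. For the later refinement in which the boundary
open book supports the given contact structure, see \cite{p} and \cite{aa}.
\end{Rem}

\section{Examples}

The proof gives the vanishing cycles explicitly. Suppose that $M$ has $n$
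1-handles, and that the crossings and left cusps of $\Phi$ number $k$ in
total. Then the fiber is a disk with $n+k$ bands. From bottom to top, the
stack consists of the components of the final diagram, followed by the
curves $c_k,\dots,c_1$ used to remove $q_k,\dots,q_1$.

\subsection{Example 1}

For the front of the unknot with two cusps and no crossings, $\Lambda_\Phi$
is a figure eight in a disk, with both polar corners in the outer region.
One move turns the disk into an annulus and the figure eight into its core.
We get the familiar PALF with two parallel vanishing cycles on the disk
bundle over $S^2$ of Euler number $-2$.

If the crossing is switched, the polar corners lie inside the two lobes and
the diagram is not accessible. This is as it should be: the manifold is then
$S^2\times D^2$, which is not Stein.

\subsection{Example 2}

The usual front of the right-handed trefoil has three crossings and two left
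cusps. Five moves give a PALF with six singular fibers on $D^4$ with a
$0$-framed 2-handle along this knot. The construction of \cite{ao} places
the trefoil on the fiber of the $(5,6)$ torus knot and gives $21$ singular
fibers.

\begin{thebibliography}{99}

\bibitem{aa} S. Akbulut and M. F. Arikan, \emph{A note on Lefschetz
fibrations on compact Stein 4-manifolds}, Commun. Contemp. Math. 14 (2012);
arXiv:1007.3643.

\bibitem{ao} S. Akbulut and B. Ozbagci, \emph{Lefschetz fibrations on
compact Stein surfaces}, Geom. Topol. 5 (2001), 319--334;
arXiv:math/0012239.

\bibitem{av} R. Avdek, \emph{Contact surgery and supporting open books},
Algebr. Geom. Topol. 13 (2013), 1613--1660.

\bibitem{flood} M. Basu, A. Christian, E. Clayton, D. Irvine, F. Mooers and
W. Shen, \emph{Persistent Legendrian contact homology in $\IR^3$},
arXiv:2312.09144.

\bibitem{bee} F. Bourgeois, T. Ekholm and Y. Eliashberg, \emph{Effect of
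Legendrian surgery}, Geom. Topol. 16 (2012), 301--389.

\bibitem{ce} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein
and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem{e} Y. Eliashberg, \emph{Topological characterization of Stein
manifolds of dimension $>2$}, Internat. J. Math. 1 (1990), 29--46.

\bibitem{ef} J. Etnyre and T. Fuller, \emph{Realizing 4-manifolds as achiral
Lefschetz fibrations}, Int. Math. Res. Not. (2006); arXiv:math/0510008.

\bibitem{gp} E. Giroux and J. Pardon, \emph{Existence of Lefschetz
fibrations on Stein and Weinstein domains}, Geom. Topol. 21 (2017),
963--997.

\bibitem{g} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann.
of Math. 148 (1998), 619--693.

\bibitem{gs} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby
calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{gr} J. Gray, \emph{Some global properties of contact structures},
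Ann. of Math. 69 (1959), 421--450.

\bibitem{ha} J. Harer, \emph{Pencils of curves on 4-manifolds}, Ph.D.
thesis, University of California, Berkeley, 1979.

\bibitem{k} A. Kas, \emph{On the handlebody decomposition associated to a
Lefschetz fibration}, Pacific J. Math. 89 (1980), 89--104.

\bibitem{li} W. B. R. Lickorish, \emph{A representation of orientable
combinatorial 3-manifolds}, Ann. of Math. 76 (1962), 531--540.

\bibitem{lp} A. Loi and R. Piergallini, \emph{Compact Stein surfaces with
boundary as branched covers of $B^4$}, Invent. Math. 143 (2001), 325--348.

\bibitem{ng} L. Ng, \emph{Computable Legendrian invariants}, Topology 42
(2003), 55--82.

\bibitem{p} O. Plamenevskaya, \emph{Contact structures with distinct
Heegaard Floer invariants}, Math. Res. Lett. 11 (2004), 547--561.

\bibitem{ta} A. Tanaka, \emph{A simple construction of Lefschetz fibrations
on compact Stein surfaces}, arXiv:2512.06302; see also arXiv:2605.10513.

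\bibitem{tw} W. Thurston and H. Winkelnkemper, \emph{On the existence of
contact forms}, Proc. Amer. Math. Soc. 52 (1975), 345--347.

\end{thebibliography}

\end{document}
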